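\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Almost quarter-pinching by averaging]
{Chern numbers of almost quarter-pinched K\"ahler manifolds:
a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deraux and Seshadri proved that if a compact K\"ahler manifold has sectional
curvatures in $[-1-\delta,-\frac14]$ with $\delta$ small, then its ratios of
Chern numbers are close to those of a complex hyperbolic manifold. We give a
short, self-contained proof in which one average over the unitary group
replaces all the curvature estimates. The same average shows that the error is
$O(\delta^2)$, even under pointwise pinching.
\end{abstract}

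\maketitle

\section{Introduction}

Throughout, $n$ is the complex dimension, $I$ and $I'$ are partitions of $n$,
and $c_I(M)$ is the corresponding Chern number. We write $c_I^0$ for the Chern
numbers of a compact complex hyperbolic $n$-manifold. Their ratios depend only
on $n$ and the partitions.

\begin{thm}[Deraux--Seshadri \cite{DS}]\label{main}
Given $n\ge1$ and $\eps>0$, there is $\delta=\delta(\eps,n)>0$ with the
following property. If $M$ is a compact K\"ahler $n$-manifold whose sectional
curvatures satisfy $-1-\delta\le K\le-\frac14$, then for all $I,I'$ we have
$c_{I'}(M)\neq0$ and
\[
\left|\frac{c_I(M)}{c_{I'}(M)}-\frac{c_I^0}{c_{I'}^0}\right|<\eps .
\]
\end{thm}

\subsection*{Previous work}
By Chern--Weil theory, it is enough to show that the curvature tensor $R$ is
everywhere close to the curvature tensor $R_0$ of complex hyperbolic space.
The proof in \cite{DS} does this in four steps.
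\begin{enumerate}
\item[(a)] It bounds the mixed components of $R$ by Berger's inequality
\cite{B1}.
\item[(b)] It combines this bound with curvature identities in two different
frames to show that every holomorphic sectional curvature is close to $-1$.
\item[(c)] It recovers the sectional curvatures from the holomorphic ones,
using identities from \cite{GK}.
\item[(d)] It recovers $R$ from the sectional curvatures by an eight-term
formula.
\end{enumerate}
I know of no other proof in the literature. Minemyer \cite{M} quotes the
theorem and studies its analogue for non-K\"ahler metrics. One can shorten the
argument by citing Berger's comparison of Riemannian and holomorphic pinching
\cite{B2}. One can also reduce by compactness to the classical fact that
$R=R_0$ when $\delta=0$. Both shortcuts leave the main work inside the cited
result.

\subsection*{What is new}
We do not estimate any individual curvature. Let $H$ be the holomorphic
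sectional curvature at a point. Averaging over $U(n)$ shows that
$K\le-\frac14$ forces the \emph{mean} of $H$ to be at most $-1$. The
nonnegative function $H+1+\delta$ therefore has $L^1$ norm at most $\delta$.
This is enough, because the $L^1$ norm of $H$ is a norm on the
finite-dimensional space of K\"ahler curvature tensors.

Steps (a) and (b) thus disappear. In place of (c) and (d) we need only the
qualitative textbook fact that $H$ determines $R$, whose short proof is
included. No pinching inequality or rigidity theorem is quoted, and the case
$\delta=0$ is reproved along the way. Section~\ref{proof} contains the whole
proof of Theorem~\ref{main}.

The method also gives the following stronger statement, which I have not found
in the literature. It is proved in Section~\ref{rate} and is not needed for
Theorem~\ref{main}.

\begin{thm}\label{quad}
For each $n\ge2$ there are $\delta_n,C_n>0$ with the following property. Let
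$0\le\delta\le\delta_n$, and let $M$ be a compact K\"ahler $n$-manifold with
$-(1+\delta)\kappa\le K\le-\kappa/4$ for some function
$\kappa\colon M\to(0,\infty)$. Then for all $I,I'$ we have $c_{I'}(M)\ne0$ and
\[
\left|\frac{c_I(M)}{c_{I'}(M)}-\frac{c_I^0}{c_{I'}^0}\right|\le C_n\delta^2 .
\]
\end{thm}

The tools are classical. The idea of averaging $H$ over the unit sphere is due
to Berger \cite{B3}, who identified the mean with a multiple of the scalar
curvature. That average also appears, together with polarization, in a recent
rigidity argument for a different pinching condition \cite{LMP}. Our final
Chern--Weil step in Section~\ref{proof} is the same as in \cite{DS}.

\section{Proof of Theorem \ref{main}}\label{proof}

If $n=1$, there is only one Chern number, and it is nonzero by Gauss--Bonnet.
So assume $n\ge2$.

Regard $V=\C^n$ as a Euclidean space with complex structure $J$. Let $S$ be
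its unit sphere and $e_1,\dots,e_n$ its standard unitary basis. Integrals over
$S$ and $U(n)$ are taken with respect to the invariant probability measures.
Let $\cR$ be the vector space of K\"ahler curvature tensors on $V$. These are
the real $4$-linear forms $R$ that have the symmetries of a Riemannian
curvature tensor and satisfy $R(Ju,Jv,\cdot,\cdot)=R(u,v,\cdot,\cdot)$. Put
\[
K_R(u,v)=R(u,v,u,v),\qquad H_R(u)=K_R(u,Ju).
\]
Bounds on $K_R$ refer to orthonormal pairs, and bounds on $H_R$ to unit
vectors. On orthonormal pairs, the complex hyperbolic tensor $R_0\in\cR$ has
$K_{R_0}(u,v)=-\frac14(1+3\langle Ju,v\rangle^2)$. In particular,
\[
H_{R_0}=-1\ \text{ on } S,\qquad K_{R_0}(e_1,e_2)=-\tfrac14 .
\]

\begin{lem}[classical; see {\cite[Ch.~IX, \S7]{KN}}]
If $R\in\cR$ and $H_R=0$ on $S$, then $R=0$. Hence $\|R\|=\int_S|H_R|$ is a
norm on $\cR$.
\end{lem}

\begin{proof}
Extend $R$ complex multilinearly and fix a basis of $V^{1,0}$. By
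$J$-invariance, $R$ is determined by its components $R_{a\bar bc\bar d}$. By
the Bianchi identity, these are symmetric in $a,c$ and in $b,d$. For
$u=z+\bar z$ with $z\in V^{1,0}$,
\[
H_R(u)=-4\sum R_{a\bar bc\bar d}\,z_a\bar z_bz_c\bar z_d .
\]
By homogeneity this polynomial in $z,\bar z$ vanishes identically, so its
coefficients vanish. By the symmetries, each $R_{a\bar bc\bar d}$ is a
multiple of one of these coefficients.
\end{proof}

\begin{prop}
If $R\in\cR$ and $-1-\delta\le K_R\le-\frac14$, where $\delta\ge0$, then
$\|R-R_0\|\le2\delta$.
\end{prop}

\begin{proof}
Put $\lambda=-\int_SH_R$. Since $U(n)$ is transitive on $S$, the average of
$R$ over $U(n)$ is an element of $\cR$ with constant holomorphic sectional
curvature $-\lambda$. So is $\lambda R_0$. By the Lemma,
\begin{equation}\label{avg}
\int_{U(n)}g^*R\;dg=\lambda R_0 .
\end{equation}
Evaluate this on $(e_1,e_2,e_1,e_2)$. The upper curvature bound gives
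\begin{equation}\label{upper}
-\frac\lambda4=\int_{U(n)}K_R(ge_1,ge_2)\,dg\le-\frac14,
\qquad\text{so}\quad\lambda\ge1 .
\end{equation}
The lower curvature bound gives $H_R+1+\delta\ge0$, so
\begin{equation}\label{lower}
\|R-(1+\delta)R_0\|=\int_S(H_R+1+\delta)=1+\delta-\lambda\le\delta .
\end{equation}
Since $\|\delta R_0\|=\delta$, the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Chern--Weil theory \cite[Ch.~XII]{KN}, there are $U(n)$-invariant
polynomials $P_I$ on $\cR$, homogeneous of degree $n$, such that
\[
c_I(M)=\int_MP_I(R_x)\,d\!\vol(x)
\]
for every compact K\"ahler $n$-manifold $M$. Here $R_x\in\cR$ is the curvature
tensor at $x$, written in any unitary frame. Put $p_I=P_I(R_0)$. The tensor
$-R_0$ is the curvature tensor of $\C P^n$, whose Chern numbers
$\prod_{i\in I}\binom{n+1}{i}$ are nonzero. Hence $p_I\ne0$, and
$c_I^0/c_{I'}^0=p_I/p_{I'}$.

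If $-1-\delta\le K\le-\frac14$ on $M$, the Proposition gives
\[
\left|\frac{c_I(M)}{\vol M}-p_I\right|
\le\max_{\|R-R_0\|\le2\delta}|P_I(R)-P_I(R_0)| .
\]
The right side does not depend on $M$. It tends to $0$ with $\delta$, because
a polynomial on a finite-dimensional normed space is continuous. There are
finitely many partitions and every $p_{I'}$ is nonzero, so the theorem follows
on taking quotients.
\end{proof}

\section{The quadratic estimate}\label{rate}

\begin{proof}[Proof of Theorem \ref{quad}]
Assume $\delta\le1$. The function $\lambda(x)=-\int_SH_{R_x}$ is continuous on
$M$. Applying \eqref{upper} to $R_x/\kappa(x)$ gives
$\lambda(x)\ge\kappa(x)>0$. Fix $x$, and put $T=R_x/\lambda(x)$ and $E=T-R_0$.
Then $H_T\ge-1-\delta$ and $\int_SH_T=-1$. As in \eqref{lower}, we get
$\|T-(1+\delta)R_0\|=\delta$, so $\|E\|\le2\delta$. By \eqref{avg}, the
average of $E$ over $U(n)$ is zero.

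Let $L$ be the differential of $P_I$ at $R_0$. Since $P_I$ and $R_0$ are
$U(n)$-invariant, so is the linear form $L$. Therefore
\[
L(E)=L\Bigl(\int_{U(n)}g^*E\;dg\Bigr)=0 .
\]
Taylor's formula now gives $|P_I(T)-p_I|\le A\delta^2$ for all $I$, where
$A>0$ depends only on $n$. Multiply by $\lambda(x)^n$ and integrate over $M$.
With $W=\int_M\lambda^n\,d\!\vol>0$, we obtain
\[
c_I(M)/W=p_I+r_I,\qquad |r_I|\le A\delta^2 .
\]
Let $a=\min_I|p_I|>0$ and $b=\max_I|p_I|$, and choose $\delta_n\in(0,1]$ with
$A\delta_n^2\le a/2$. For $\delta\le\delta_n$ we have
$|p_{I'}+r_{I'}|\ge a/2$. Thus $c_{I'}(M)\ne0$, and
\[
\left|\frac{c_I(M)}{c_{I'}(M)}-\frac{p_I}{p_{I'}}\right|
=\frac{|r_Ip_{I'}-p_Ir_{I'}|}{|p_{I'}|\,|p_{I'}+r_{I'}|}
\le\frac{4Ab}{a^2}\,\delta^2 .\qedhere
\]
\end{proof}

Both proofs use the lower curvature bound only on complex lines, and the upper
bound only on totally real planes.

\end{document}
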